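\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathcal K}
\newcommand{\rate}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf Large deviations for random projections of isotropic distributions with applications to convex bodies and product measures}
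\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We study the image of an isotropic probability measure on $\R^n$ under a uniform random Stiefel matrix. Assuming only that all orthogonal projections of the measure have a thin shell, we prove that this random measure satisfies a large deviation principle (LDP) at speed $n$ exactly when the sets of all marginals converge, and hence always along a subsequence. The rate function is given by a universal log-determinant formula, and the thin-shell assumption is necessary for this formula. The result covers all isotropic convex bodies and gives the optimal exponential rate in the central limit theorem for convex bodies. For product measures it extends an LDP of Kabluchko and Prochno from symmetric laws with all moments to all centered laws with finite variance. We also prove their conjecture that the space of deviations for $\ell_p$-balls, $p\neq2$, is a Hilbert cube.
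\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Most low-dimensional marginals of a high-dimensional isotropic distribution are almost Gaussian if its mass lies in a thin spherical shell. This principle is due to Sudakov \cite{Su} and to Diaconis and Freedman \cite{DF}, and Klartag \cite{K07} proved that it applies to every isotropic convex body. The typical distance from the Gaussian law is by now well understood; see \cite{BCG} and the recent papers \cite{Hu,K26}. Our subject is the exceptional marginals: which laws occur, and how likely is each of them?

The answer has been known for product measures and for distributions close to them. Johnston, Kabluchko and Prochno \cite{JKP} proved an LDP for the one-dimensional marginals of the cube. Kabluchko and Prochno \cite{KP}, whose work is our starting point, proved LDPs for Haar distributed Stiefel and orthogonal matrices. They went on to obtain an LDP for the $k$-dimensional marginals of a vector with i.i.d.\ symmetric non-Gaussian coordinates having moments of all orders \cite[Theorem D]{KP}, and transferred it to $\ell_p$-balls \cite[Theorem C]{KP}. Kaufmann, Sambale and Th\"ale \cite{KST} extended the transfer to $p$-radial distributions on $\ell_p$-balls, and Tuchel \cite{Tu} added moderate deviations for the matrices themselves. These results on marginals rest on the fact that a marginal of a product measure is governed by the large columns of the projection matrix. A general convex body has no distinguished coordinates, so this description is not available.

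In this paper we find a formula for the rate function that makes no reference to coordinates, and we determine exactly for which isotropic distributions it holds.

\subsection{Main results}

Let $X^{(n)}$, $n\in\N$, be random vectors in $\R^n$ that are \emph{isotropic}, that is, $\E\langle\theta,X^{(n)}\rangle^2=|\theta|^2$ for all $\theta\in\R^n$. Let $\V_{k,n}=\{V\in\R^{k\times n}:VV^*=\id\}$ be the Stiefel manifold and let $V_{k,n}$ be uniformly distributed on it. For a deterministic $V\in\V_{k,n}$ put $\mu_V:=\Law(VX^{(n)})$.

We treat fixed and growing dimensions together. Throughout, either $k\in\N$ and $k_n=k$ for $n\geq k$, or $k=\infty$ and $k_n\leq n$ is any sequence tending to infinity. The choice $k_n=n$ corresponds to a Haar orthogonal matrix. If $k=\infty$, vectors are padded with zeros and $\R^\infty=\R^\N$ carries the product topology. We study the random measure and the set of all marginals,
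\[
\mu_n:=\mu_{V_{k_n,n}}\qquad\text{and}\qquad \K_n:=\{\mu_V:V\in\V_{k_n,n}\},
\]
in the space $\mathcal M_1(\R^k)$ of probability measures with the weak topology. Each $\K_n$ is a closed subset of the compact metrizable set $\mathcal P_k$ of laws of vectors $Z$ with $\E\langle t,Z\rangle^2\leq|t|^2$ for all finitely supported $t$.

For a finite or infinite matrix $A$ with operator norm $\|A\|$, let
\[
J(A):=\begin{cases}-\frac12\log\det(\id-AA^*)&: A\text{ is Hilbert--Schmidt and }\|A\|<1,\\ +\infty&:\text{otherwise.}\end{cases}
\]
This is the rate function of \cite[Theorems A and B]{KP}. For a $k\times k$ matrix $A$ with $\|A\|\leq1$ and $\lambda\in\mathcal P_k$, put
\[
\Gamma(A,\lambda):=\Law\big(AZ+(\id-AA^*)^{1/2}N\big),
\]
where $Z\sim\lambda$, and $N$ is independent of $Z$ with the standard Gaussian law $\gamma_k$. For $k=\infty$ the coordinates are $L^2$-convergent series. Finally, for $\K\subset\mathcal P_k$ define
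\begin{equation}\label{eq:rate}
\rate_\K(\nu):=\inf\big\{J(A):\ \nu=\Gamma(A,\lambda)\text{ for some }\lambda\in\K\big\},\qquad\inf\emptyset=+\infty.
\end{equation}

\medskip\noindent\textbf{LDP for isotropic distributions.}
Our only hypothesis is a thin-shell property for all projections,
\begin{equation}\label{eq:TS}\tag{TS}
\delta_n:=\frac1n\sup_P\E\big|\,|PX^{(n)}|^2-\Tr P\,\big|\longrightarrow0,
\end{equation}
where $P$ runs over the orthogonal projections of $\R^n$. This condition is familiar from the Marchenko--Pastur theorem; see Pajor and Pastur \cite{PP} and Yaskov \cite{Ya}.

\begin{thmalpha}[LDP for random projections of isotropic distributions]\label{thm:A}
Let $X^{(n)}$ be isotropic random vectors satisfying \eqref{eq:TS}, and let $k\in\N\cup\{\infty\}$. Then $\mu_n$ satisfies an LDP on $\mathcal M_1(\R^k)$ at speed $n$ if and only if $\K_n$ converges in the Hausdorff sense to a compact set $\K\subset\mathcal P_k$. In this case the rate function is $\rate_\K$, it is good, and $\K$ is the closure of $\{\rate_\K<\infty\}$. The same holds along any subsequence of dimensions.
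\end{thmalpha}

The nonempty compact subsets of $\mathcal P_k$ form a compact space, so every subsequence has a further subsequence along which the LDP holds. The theorem says that the set of marginals that exist already determines how likely each of them is. The hypothesis cannot be weakened.

\begin{thmalpha}[Necessity of the thin-shell condition]\label{thm:B}
Let $X^{(n)}$ be isotropic random vectors and $k\in\N\cup\{\infty\}$. If $\mu_n$ satisfies the large deviation upper bound at speed $n$ with the function $\rate_\K$ for some set $\K\subset\mathcal P_k$, then \eqref{eq:TS} holds.
\end{thmalpha}

In particular, a thin shell for $X^{(n)}$ alone is not enough. The uniform distribution on $\{\pm\sqrt n\,e_j:j\leq n\}$ has asymptotically Gaussian typical marginals but violates \eqref{eq:TS}.

\medskip\noindent\textbf{LDP for convex bodies.}
Let $\mathcal L_k$ be the set of centered isotropic log-concave laws on $\R^k$, and let $\dTV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. For $k\in\N$ and $\eps>0$ put
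\[
c_k(\eps):=\inf\big\{J(A):\ \dTV(\Gamma(A,\lambda),\gamma_k)\geq\eps\text{ for some }\lambda\in\mathcal L_k\big\}.
\]

\begin{thmalpha}[LDP and optimal exponent for convex bodies]\label{thm:C}\leavevmode
\begin{enumerate}
\item[(i)] If $\Law(X^{(n)})\in\mathcal L_n$ for all $n$, then \eqref{eq:TS} holds and Theorem \ref{thm:A} applies. If $k<\infty$ and $\K_n\to\K$, the LDP holds on $(\mathcal L_k,\dTV)$.
\item[(ii)] For all $k\in\N$ and $\eps>0$,
\[
\lim_{n\to\infty}\frac1n\log\,\sup_{X^{(n)}}\Pro\big[\dTV(\mu_n,\gamma_k)\geq\eps\big]=-c_k(\eps).
\]
The supremum may be taken over all laws in $\mathcal L_n$, or only over those that are uniform on a convex body.
\item[(iii)] As $\eps\downarrow0$,
\[
c_1(\eps)\sim\frac12\Big(\frac{3\sqrt{2\pi}}{1+4e^{-3/2}}\Big)^{2/3}\eps^{2/3}.
\]
\end{enumerate}
\end{thmalpha}

For comparison, L\'evy's concentration inequality applied to a Lipschitz test function gives an exponent of order $\eps^2$.

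\medskip\noindent\textbf{LDP for product measures.}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ with mean $0$ and variance $1$. For a $k\times\infty$ matrix $A$ with $\|A\|\leq1$ and columns $C_j(A)$, put
\[
\nu_A:=\Law\Big(\sum_{j=1}^\infty C_j(A)Y_j+(\id-AA^*)^{1/2}N\Big),
\]
with $N\sim\gamma_k$ independent of the $Y_j$.

\begin{thmalpha}[LDP for product measures with finite variance]\label{thm:D}
Let $k\in\N\cup\{\infty\}$ and suppose that either
\begin{enumerate}
\item[(a)] $X^{(n)}=(Y_1,\ldots,Y_n)$, or
\item[(b)] $X^{(n)}$ is isotropic, its law is invariant under signed permutations of the coordinates, and $(X_1^{(n)},X_2^{(n)})$ converges in distribution to $(Y_1,Y_2)$.
\end{enumerate}
Then $\mu_n$ satisfies an LDP on $\mathcal M_1(\R^k)$ at speed $n$ with good rate function
\[
\rate(\nu)=\min\{J(A):\nu=\nu_A\},\qquad\min\emptyset=+\infty.
\]
\end{thmalpha}

If $k<\infty$ and $Y_1$ is symmetric, non-Gaussian and has all moments, then $\nu_A$ determines $AA^*$ by \cite[Section 6.4]{KP}, and case (a) reduces to \cite[Theorem D]{KP}. In general the minimum cannot be omitted; see Remark \ref{rem:min}. Case (b) includes the $\ell_p$-balls in isotropic normalization.

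\medskip\noindent\textbf{The space of deviations.}
For $k<\infty$ let $\K_Y:=\{\nu_A:\|A\|\leq1\}$. When $Y_1$ is $p$-Gaussian with $p\neq2$, this is a rescaled copy of the space $\K_{k,p}$ of \cite{KP}, and the next theorem confirms the conjecture in \cite[Section 1.2]{KP}.

\begin{thmalpha}[Topology of the space of deviations]\label{thm:E}
Let $k\in\N$ and let $Y_1$ be symmetric and non-Gaussian with moments of all orders. Then $\K_Y$ is homeomorphic to the Hilbert cube $[0,1]^\N$.
\end{thmalpha}

\medskip\noindent\textbf{Method.}
The main step is to construct $e^{o(n)}$ unit vectors that take over the role of the coordinate directions (Proposition \ref{prop:net}). They come from a net for the gradient of $z\mapsto e^{|z|^2/2}\E e^{\ii\langle z,X^{(n)}\rangle}$. The idea that a gradient with small covering numbers controls large deviations is due to Chatterjee and Dembo \cite{CD}. We bound the covering numbers with the Gaussian shift argument from the proof of the dual Sudakov inequality \cite[Section 3.3]{LT}, which Lata{\l}a \cite{La} applied to multilinear maps. The Hessian of a characteristic function was estimated through quadratic forms by Bobkov, Chistyakov and G\"otze \cite{BCG}, and the selection in Lemma \ref{lem:greedy} is an energy increment in the manner of Frieze and Kannan \cite{FK}.

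\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects preliminaries. Theorems \ref{thm:A}--\ref{thm:E} are proved, in this order, in Sections \ref{sec:A}--\ref{sec:E}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm on $\R^n$ or $\mathbb C^n$ and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. The characteristic function of $\nu$ is $\widehat\nu$, and $\pi_\ell\nu$ is the law of the first $\ell$ coordinates under $\nu$. Projections $P$ are always orthogonal.

\subsection{Large deviation principles}
A sequence $\xi_n$ of random elements of a metric space satisfies an LDP at speed $n$ with a lower semicontinuous rate function $\rate\geq0$ if
\[
\limsup_{n\to\infty}\frac1n\log\Pro[\xi_n\in F]\leq-\inf_F\rate
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1n\log\Pro[\xi_n\in O]\geq-\inf_O\rate
\]
for all closed $F$ (the upper bound) and all open $O$ (the lower bound). The rate function is unique \cite[Lemma 4.1.4]{DZ}, and it is called good if its sublevel sets are compact.

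The space $\mathcal M_1(\R^\infty)$ is the projective limit of the spaces $\mathcal M_1(\R^\ell)$. By the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ}, if $\pi_\ell\mu_n$ satisfies an LDP with good rate function $\rate_\ell$ for each $\ell$, then $\mu_n$ satisfies an LDP with good rate function $\nu\mapsto\sup_\ell\rate_\ell(\pi_\ell\nu)$.

\subsection{The log-determinant and blocks of Stiefel matrices}
If $J(A)$ is finite, it equals $-\frac12\sum_i\log(1-s_i^2)$, where $s_i$ are the singular values of $A$. Hence $J(A)$ depends only on $AA^*$, and
\begin{equation}\label{eq:J}
\|A\|_\HS^2\leq2J(A),\qquad J(BAC)\leq J(A)\quad\text{if }\|B\|,\|C\|\leq1.
\end{equation}
Moreover, $J$ is lower semicontinuous under entrywise convergence \cite[Theorems A and B]{KP}.

For the rest of this subsection let $k<\infty$. Every $k\times m$ matrix $M$ with $k\leq m\leq\infty$ has a polar decomposition $M=(MM^*)^{1/2}W$ with $WW^*=\id$. If $W\in\V_{\ell,n}$ and $n\geq k+\ell$, then $V_{k,n}W^*$ is distributed as the first $\ell$ columns of $V_{k,n}$. By \cite[Section 3.2]{KP}, its density on $\{A\in\R^{k\times\ell}:\|A\|<1\}$ is
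\begin{equation}\label{eq:block}
c_{k,\ell,n}\,e^{-(n-k-\ell-1)J(A)},\qquad\text{where }\log c_{k,\ell,n}=o(n)\text{ for fixed }k,\ell.
\end{equation}

\subsection{Characteristic functions and Gaussian vectors}
For $k<\infty$, L\'evy's continuity theorem shows that the weak topology is induced by the metric
\[
d(\mu,\nu):=\sup_{t\in\R^k}\frac{|\widehat\mu(t)-\widehat\nu(t)|}{1+|t|}.
\]
If $\lambda\in\mathcal P_k$, then $\widehat\lambda$ is $1$-Lipschitz, and for $k=\infty$ it extends to $\ell_2$. We have
\begin{equation}\label{eq:Gamma}
\widehat{\Gamma(A,\lambda)}(t)=\widehat\lambda(A^*t)\,e^{-(|t|^2-|A^*t|^2)/2}.
\end{equation}
So, for $k<\infty$, the map $\Gamma$ is continuous on the compact set $\{\|A\|\leq1\}\times\mathcal P_k$. If in addition $\K$ is compact, a finite infimum in \eqref{eq:rate} is attained, and $\{\rate_\K\leq r\}=\Gamma(\{J\leq r\}\times\K)$ is compact.

We shall use the Gaussian Poincar\'e inequality in the following form. If $G$ is Gaussian in $\R^n$ with covariance at most $\tau\,\id$, and $f:\R^n\to\mathbb C^m$ is $C^1$ with Jacobian $Df$ and at most linear growth, then
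\begin{equation}\label{eq:poinc}
\E|f(G)-\E f(G)|^2\leq\tau\,\E\|Df(G)\|_\HS^2.
\end{equation}

\section{Proof of Theorem \ref{thm:A} -- the LDP for isotropic distributions}\label{sec:A}

We write $X=X^{(n)}$. In Steps 1--4 the dimension $k$ is finite. All arguments apply without change along a subsequence.

\subsection{Step 1 -- Covering numbers of the gradient}
Let $\varphi(z)=\E e^{\ii\langle z,X\rangle}$, which is a $C^2$ function on $\R^n$, and put
\[
\Phi(z):=e^{|z|^2/2}\varphi(z),\qquad w(z):=z\varphi(z)+\nabla\varphi(z)=\E\big[(z+\ii X)e^{\ii\langle z,X\rangle}\big].
\]
Then $\nabla\Phi(z)=e^{|z|^2/2}w(z)$. The coordinates of $X$ are orthonormal in $L^2$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
|\E[hX]|^2\leq\E|h|^2
\end{equation}
for every complex random variable $h\in L^2$. In particular, $|\nabla\varphi|\leq1$ and $|w(z)|\leq|z|+1$. The first lemma says that a Gaussian perturbation of any fixed size changes $w$ essentially by a scalar factor.

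\begin{lemma}\label{lem:stable}
Assume \eqref{eq:TS}, fix $R,s>0$, and let $G$ be centered Gaussian with covariance $\frac sn\id$. Then
\[
\lim_{n\to\infty}\sup_{|z|\leq R}\E\big|w(z+G)-e^{-s/2}w(z)\big|^2=0.
\]
\end{lemma}

\begin{proof}
A symmetric matrix with spectrum in $[0,1]$ is a convex combination of projections. Splitting a real symmetric matrix $B$ into its positive and negative parts, we get
\[
\E|\langle BX,X\rangle-\Tr B|\leq2n\delta_n\|B\|.
\]
For a real random variable $h$ with $|h|\leq1$, let $H_h:=\E[h\,(\id-XX^*)]$. By isotropy $\|H_h\|\leq2$, and therefore
\[
\|H_h\|_\HS^2=\E\big[h\,(\Tr H_h-\langle H_hX,X\rangle)\big]\leq4n\delta_n.
\]
The Jacobian of $w$ is $Dw(z)=H_{\cos\langle z,X\rangle}+\ii H_{\sin\langle z,X\rangle}+z\,\nabla\varphi(z)^{\top}$. Hence $\|Dw(z)\|_\HS^2\leq16n\delta_n+2|z|^2$ for all $z\in\R^n$. For $|z|\leq R$, inequality \eqref{eq:poinc} now gives
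\[
\E|w(z+G)-\E w(z+G)|^2\leq16s\delta_n+\frac{2s(R^2+s)}n\longrightarrow0.
\]

It remains to compute the mean. For $x\in\R^n$ we have $\E e^{\ii\langle G,x\rangle}=e^{-s|x|^2/(2n)}$ and $\E[Ge^{\ii\langle G,x\rangle}]=\frac{\ii s}n x\,e^{-s|x|^2/(2n)}$. With $\zeta:=e^{-s|X|^2/(2n)}$, Fubini's theorem yields
\[
\E w(z+G)-e^{-s/2}w(z)=\E\big[(z+\ii X)e^{\ii\langle z,X\rangle}(\zeta-e^{-s/2})\big]+\frac{\ii s}n\E\big[Xe^{\ii\langle z,X\rangle}\zeta\big].
\]
Since $|\zeta-e^{-s/2}|\leq\min\{1,\frac s{2n}\,||X|^2-n|\}$, we have $\E(\zeta-e^{-s/2})^2\leq s\delta_n/2$. By \eqref{eq:bessel}, the right-hand side has norm at most $(R+1)\sqrt{s\delta_n/2}+s/n$, which tends to $0$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Assume \eqref{eq:TS} and fix $R,\eps>0$. Then the set $\{w(z):|z|\leq R\}$ contains an $\eps$-net of cardinality $e^{o(n)}$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_M$ have norm at most $R$ and satisfy $|w(z_i)-w(z_j)|\geq\eps$ for $i\neq j$. Fix $s>0$, let $G$ be as in Lemma \ref{lem:stable}, and put
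\[
S_j:=\big\{g\in\R^n:\ |e^{s/2}w(z_j\pm g)-w(z_j)|<\eps/2\text{ for both signs}\big\}.
\]
By the triangle inequality, the sets $z_j+S_j$ are pairwise disjoint. By Lemma \ref{lem:stable}, $\Pro[G\in S_j]\geq\frac12$ for all $j$ once $n\geq n_0(R,s,\eps)$. As $S_j=-S_j$, a change of variables gives
\[
\Pro[G\in z_j+S_j]=e^{-n|z_j|^2/(2s)}\,\E\Big[\cosh\Big(\frac ns\langle z_j,G\rangle\Big)\mathbf 1_{\{G\in S_j\}}\Big]\geq\frac12e^{-nR^2/(2s)}.
\]
Thus $M\leq2e^{nR^2/(2s)}$ for $n\geq n_0$. The largest possible value of $M$ does not depend on $s$, and $s$ is arbitrary, so this value is $e^{o(n)}$. A maximal $\eps$-separated subset is an $\eps$-net.
\end{proof}

\subsection{Step 2 -- Reduction to subspaces of bounded dimension}
For $V\in\V_{k,n}$ and a projection $P$ of $\R^n$, let
\[
\mu_{V,P}:=\Law\big(VPX+(\id-VPV^*)^{1/2}N\big).
\]
This is the marginal obtained by replacing the component of $X$ in $\ker P$ with an independent Gaussian vector. If $VP=AW$ with $A\in\R^{k\times k}$ and $W\in\V_{k,n}$, as in the polar decomposition, then
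\begin{equation}\label{eq:polar}
\mu_{V,P}=\Gamma(A,\mu_W)\qquad\text{and}\qquad J(A)=J(VP).
\end{equation}

\begin{proposition}\label{prop:net}
Assume \eqref{eq:TS}. For every $\eps>0$ there are $\eta>0$ and sets $\mathcal N_n$ of $e^{o(n)}$ unit vectors in $\R^n$ such that, for all $V\in\V_{k,n}$ and all projections $P$,
\[
\max_{u\in\mathcal N_n}|V(\id-P)u|\leq\eta\quad\Longrightarrow\quad d(\mu_V,\mu_{V,P})\leq\eps.
\]
\end{proposition}

\begin{proof}
Let $R=2/\eps$ and $\eta=\eps/(4R+4)$. Take an $\eps/2$-net $w(z_1),\ldots,w(z_M)$ from Lemma \ref{lem:entropy}. Let $\mathcal N_n$ consist of $e_1$ and the normalizations of the nonzero real and imaginary parts of the vectors $w(z_j)$. If the maximum above is at most $\eta$, then $|V(\id-P)w(z_j)|\leq2(R+1)\eta=\eps/2$ for all $j$. Hence $|V(\id-P)w(z)|\leq\eps$ whenever $|z|\leq R$.

Let $t\in\R^k$ with $|t|\leq R$ and put $\theta=V^*t$, so that $|\theta|=|t|$. Then
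\[
\widehat{\mu_V}(t)=e^{-|t|^2/2}\Phi(\theta),\qquad\widehat{\mu_{V,P}}(t)=e^{-|t|^2/2}\Phi(P\theta).
\]
Every point $z$ of the segment from $P\theta$ to $\theta$ satisfies $|z|\leq|t|$. Integrating $\nabla\Phi$ along this segment, we obtain
\[
|\widehat{\mu_V}(t)-\widehat{\mu_{V,P}}(t)|\leq\sup_{|z|\leq R}|\langle w(z),(\id-P)V^*t\rangle|\leq\eps|t|.
\]
For $|t|>R$ the left-hand side is at most $2\leq\eps|t|$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Assume \eqref{eq:TS}. For every $\eps>0$ there are $m\in\N$ and families $\Pi_n$ of $e^{o(n)}$ projections of rank at most $m$ such that every $V\in\V_{k,n}$ satisfies $d(\mu_V,\mu_{V,P})\leq\eps$ for some $P\in\Pi_n$.
\end{lemma}

\begin{proof}
Take $\eta$ and $\mathcal N_n$ from Proposition \ref{prop:net} and put $m=\lceil k/\eta^2\rceil$. Let $\Pi_n$ consist of the projections onto the spans of at most $m$ elements of $\mathcal N_n$. Then $\#\Pi_n\leq(1+\#\mathcal N_n)^m=e^{o(n)}$.

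Given $V$, start with $P_0=0$. If some $u\in\mathcal N_n$ has $|V(\id-P_j)u|>\eta$, let $v$ be the normalization of $(\id-P_j)u$ and put $P_{j+1}=P_j+vv^*$. This is the projection onto the span of $u$ and the range of $P_j$. Since $|Vv|>\eta$, we have $\Tr(VP_{j+1}V^*)>\Tr(VP_jV^*)+\eta^2$. These traces never exceed $k$, so the procedure stops after at most $m$ steps. Proposition \ref{prop:net} applies to the last projection.
\end{proof}

\subsection{Step 3 -- The upper bound}
Suppose that $\K_n\to\K$. Let $F$ be closed and nonempty. We may assume that $\inf_F\rate_\K>0$, and we fix $0<r<\inf_F\rate_\K$. The compact set $\Gamma(\{J\leq r\}\times\K)$ is disjoint from $F$, so its distance from $F$ exceeds $2\eps$ for some $\eps>0$. As $\Gamma$ is uniformly continuous, the distance of $\Gamma(\{J\leq r\}\times\K_n)$ from $F$ exceeds $\eps$ for large $n$.

For such $n$, Lemma \ref{lem:greedy} and \eqref{eq:polar} show that $\mu_V\in F$ implies $J(VP)>r$ for some $P\in\Pi_n$. Such a $P$ is nonzero, so $P=W^*W$ with $W\in\V_{\ell,n}$ and $1\leq\ell\leq m$, and $J(VP)=J(VW^*)$. The density \eqref{eq:block} is supported in $[-1,1]^{k\times\ell}$. Consequently,
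\[
\Pro[\mu_n\in F]\leq\#\Pi_n\cdot\max_{1\leq\ell\leq m}2^{k\ell}c_{k,\ell,n}\,e^{-(n-k-\ell-1)r}=e^{-rn+o(n)}.
\]
Letting $r\uparrow\inf_F\rate_\K$ proves the upper bound.

\subsection{Step 4 -- The lower bound}
Suppose again that $\K_n\to\K$. Let $\nu=\Gamma(A,\lambda)$ with $\|A\|<1$ and $\lambda\in\K$, and let $\eps>0$. It suffices to show that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\Pro[d(\mu_n,\nu)\leq2\eps]\geq-J(A).
\end{equation}
Choose $W_n\in\V_{k,n}$ with $\mu_{W_n}\to\lambda$ and put $P_n=W_n^*W_n$. By \eqref{eq:polar}, $\mu_{V,P_n}=\Gamma(VW_n^*,\mu_{W_n})$. Hence, for all small $\rho>0$ and large $n$, the inequality $\|VW_n^*-A\|<\rho$ implies $d(\mu_{V,P_n},\nu)\leq\eps$.

Let $U$ be independent of $V_{k,n}$ and Haar distributed on the group of orthogonal maps that fix the range of $P_n$ pointwise. Then $V_{k,n}U$ is uniform on $\V_{k,n}$, and $V_{k,n}UW_n^*=V_{k,n}W_n^*$. Take $\eta$ and $\mathcal N_n$ from Proposition \ref{prop:net}. For $u\in\mathcal N_n$, the vector $U(\id-P_n)u$ is uniform on a sphere of radius at most $1$ in the $(n-k)$-dimensional space $\ker P_n$. By the standard estimate for spherical caps, its inner product with a given unit vector exceeds $a>0$ in modulus with probability at most $2e^{-(n-k)a^2/2}$. Applying this to the rows of a fixed $V\in\V_{k,n}$, we get
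\[
\Pro\Big[\max_{u\in\mathcal N_n}|VU(\id-P_n)u|>\eta\Big]\leq2k\,\#\mathcal N_n\,e^{-(n-k)\eta^2/(2k)}\leq\frac12
\]
for large $n$, uniformly in $V$. We condition on $V_{k,n}$ and apply Proposition \ref{prop:net} to $V_{k,n}U$. This gives
\[
\Pro[d(\mu_n,\nu)\leq2\eps]\geq\frac12\,\Pro\big[\|V_{k,n}W_n^*-A\|<\rho\big].
\]
By \eqref{eq:block}, the right-hand side is at least $\exp(-n\sup_{\|B-A\|<\rho}J(B)+o(n))$. Letting $\rho\downarrow0$ proves \eqref{eq:lower}.

\subsection{Step 5 -- Growing dimension}
Let $k=\infty$ and $\K_n\to\K$. When $k_n\geq\ell$, the set $\pi_\ell\K_n$ consists of all $\ell$-dimensional marginals of $X$, and $\pi_\ell\mu_n$ is distributed as $\mu_{V_{\ell,n}}$. Moreover, $\pi_\ell\K_n\to\pi_\ell\K$. By Steps 3 and 4 and the Dawson--G\"artner theorem, $\mu_n$ satisfies an LDP with good rate function
\[
I(\nu):=\sup_{\ell\in\N}\rate_{\pi_\ell\K}(\pi_\ell\nu).
\]
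We show that $I=\rate_\K$. First, if $Z\sim\lambda\in\K$ and $W$ is an $\ell\times\infty$ matrix with $WW^*=\id$, then
\begin{equation}\label{eq:closed}
\Law(WZ)\in\pi_\ell\K.
\end{equation}
If $W$ has finitely many nonzero columns, this holds because $\lambda$ is a limit of marginals and a product of Stiefel matrices is a Stiefel matrix. In general, let $W_m$ be obtained from $W$ by keeping the first $m$ columns and replacing the others by zero. Then $(W_mW_m^*)^{-1/2}W_mZ\to WZ$ in $L^2$, and $\pi_\ell\K$ is closed.

Let $\nu=\Gamma(A,\lambda)$ with $\lambda\in\K$, and let $BW$ be the polar decomposition of the first $\ell$ rows of $A$. Then $\pi_\ell\nu=\Gamma(B,\Law(WZ))$, and $J(B)\leq J(A)$ by \eqref{eq:J}. Thus $I\leq\rate_\K$.

Conversely, let $r=I(\nu)<\infty$. For each $\ell$ we have $\pi_\ell\nu=\Gamma(A_\ell,\pi_\ell\lambda_\ell)$ with $J(A_\ell)\leq r$ and $\lambda_\ell\in\K$. Every square matrix is a lower triangular matrix times an orthogonal one, and $\pi_\ell\K$ is orthogonally invariant by \eqref{eq:closed}. So we may take $A_\ell$ lower triangular. Along a subsequence, $\lambda_\ell\to\lambda\in\K$ and $A_\ell$ converges entrywise to a lower triangular matrix $A$ with $J(A)\leq r$. Denote upper left $j\times j$ corners by a superscript $[j]$. Triangularity and \eqref{eq:Gamma} give $\pi_j\nu=\Gamma(A_\ell^{[j]},\pi_j\lambda_\ell)$ for $j\leq\ell$. In the limit,
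\[
\pi_j\nu=\Gamma(A^{[j]},\pi_j\lambda)=\pi_j\Gamma(A,\lambda)\qquad\text{for all }j.
\]
Hence $\nu=\Gamma(A,\lambda)$ and $\rate_\K(\nu)\leq r$.

\subsection{Step 6 -- Recovering the set of marginals}
Let $k\in\N\cup\{\infty\}$ and $\K_n\to\K$. If $\nu\notin\K$, some neighborhood of $\nu$ misses $\K_n$ for large $n$, and the lower bound forces $\rate_\K(\nu)=\infty$. If $\lambda\in\K$, let $A_m$ be $1-1/m$ times the projection onto the first $\min\{m,k\}$ coordinates. Then $J(A_m)<\infty$ and $\Gamma(A_m,\lambda)\to\lambda$. So $\K$ is the closure of $\{\rate_\K<\infty\}$.

Finally, suppose that $\mu_n$ satisfies an LDP with some rate function $\rate$. If $\K$ is a subsequential limit of $\K_n$, then $\rate=\rate_\K$ by uniqueness of the rate function, so $\K$ is the closure of $\{\rate<\infty\}$. All subsequential limits therefore agree, and $\K_n$ converges by compactness. This completes the proof of Theorem \ref{thm:A}.

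\section{Proof of Theorem \ref{thm:B} -- necessity of the thin-shell condition}\label{sec:B}

\subsection{Step 1 -- A consequence of the upper bound}
Let $\varphi$ be the characteristic function of $X=X^{(n)}$ and let $\sigma$ be the uniform distribution on $\mathbb S^{n-1}$. For $t,r>0$ put
\[
\Theta_n(t,r):=\big\{\theta\in\mathbb S^{n-1}:|\varphi(t\theta)|\geq e^{-(1-2r)t^2/2}\big\}.
\]
If $\nu=\Gamma(A,\lambda)$, then $|\widehat\nu(te_1)|\leq e^{-(1-2J(A))t^2/2}$ by \eqref{eq:J} and \eqref{eq:Gamma}. Hence $\rate_\K\geq r$ on the closed set $\{\nu:|\widehat\nu(te_1)|\geq e^{-(1-2r)t^2/2}\}$. The first row of $V_{k_n,n}$ has law $\sigma$, so the assumed upper bound gives
\begin{equation}\label{eq:nec}
\limsup_{n\to\infty}\frac1n\log\sigma(\Theta_n(t,r))\leq-r\qquad\text{for all }t,r>0.
\end{equation}

\subsection{Step 2 -- A change of covariance}
For a projection $P$ let $S(P):=(|PX|^2-\Tr P)/n$. This variable is centered and at least $-1$. Suppose that \eqref{eq:TS} fails. After passing to a subsequence, there are $c\in(0,1)$ and projections $P_n$ with $\E|S(P_n)|\geq4c$, such that either $P_n=\id$ for all $n$ or $\E|S(\id)|\to0$. The negative part of $S(P_n)$ has mean at least $2c$ and is bounded by $1$, so $\Pro[S(P_n)\leq-c]\geq c$.

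Put $s=c/8$, $r=sc/16$ and $\Sigma=\id+sP_n$. In either case, $S(\id)+sS(P_n)\leq-sc/2$ with probability at least $c/2$ for large $n$. On this event, since $\Tr\Sigma\leq2n$,
\[
\frac{\langle\Sigma X,X\rangle}{\Tr\Sigma}=1+\frac n{\Tr\Sigma}\big(S(\id)+sS(P_n)\big)\leq1-4r.
\]
Fix $t>0$ with $e^{rt^2}\geq4/c$, and let $G$ be centered Gaussian with covariance $\Sigma/\Tr\Sigma$. Then
\[
\E\varphi(tG)=\E\exp\Big(-\frac{t^2\langle\Sigma X,X\rangle}{2\Tr\Sigma}\Big)\geq\frac c2\,e^{-(1-4r)t^2/2}\geq2e^{-(1-2r)t^2/2}.
\]
The covariance of $G$ has trace $1$ and is at most $\frac2n\id$. Hence $|G|\to1$ in probability. Since $|\nabla\varphi|\leq1$, inequality \eqref{eq:poinc} gives $\E|\varphi(tG)-\E\varphi(tG)|^2\leq2t^2/n$, and also $|\varphi(tG/|G|)-\varphi(tG)|\leq t\,||G|-1|$. It follows that
\[
q_n:=\Pro\big[G/|G|\in\Theta_n(t,r)\big]\longrightarrow1.
\]

The relative entropy of the centered Gaussian law with covariance $\Sigma$ with respect to $\gamma_n$ is $\frac12(s-\log(1+s))\Tr P_n\leq ns^2/4=nr/2$. These two laws give the cone over $\Theta_n(t,r)$ the masses $q_n$ and $\sigma(\Theta_n(t,r))$. Relative entropy does not increase when we pass to the partition formed by this cone and its complement. Therefore
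\[
q_n\log\frac1{\sigma(\Theta_n(t,r))}\leq\frac{nr}2+\log2,
\]
which contradicts \eqref{eq:nec}. This proves Theorem \ref{thm:B}.

\section{Proof of Theorem \ref{thm:C} -- the LDP for convex bodies}\label{sec:C}

We use the following standard facts for finite $k$. Marginals of laws in $\mathcal L_n$ belong to $\mathcal L_k$. The laws in $\mathcal L_k$ have uniformly exponential tails, and $\mathcal L_k$ is weakly compact. On $\mathcal L_k$, weak convergence implies convergence in total variation \cite[Proposition 2]{CS}.

\subsection{Step 1 -- The thin-shell condition}
By \cite[Theorem 1.4]{K07}, $|Z|/\sqrt m\to1$ in probability as $m\to\infty$, uniformly over $\Law(Z)\in\mathcal L_m$. Since $\E|Z|^2=m$, this gives
\[
\tau_m:=\sup_Z\E\big||Z|^2/m-1\big|=2\sup_Z\E(1-|Z|^2/m)_+\longrightarrow0.
\]
Applying this to $PX^{(n)}$, viewed in the range of $P$, we get $\delta_n\leq\max_{m\leq n}m\tau_m/n\to0$; compare \cite{PP}. For $k<\infty$, the compact set $\mathcal L_k$ contains every $\K_n$, and hence also $\{\rate_\K<\infty\}$. So the LDP restricts to $\mathcal L_k$, where the two topologies agree. This proves (i).

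\subsection{Step 2 -- The optimal exponent}
Choose $X^{(n)}$ attaining the supremum in (ii) up to a factor $2$. Every subsequence has a further subsequence along which $\K_n\to\K\subset\mathcal L_k$. The upper bound in (i) then shows that the upper limit in (ii) is at most $-c_k(\eps)$.

For the converse, let $\|A\|<1$ and $\lambda\in\mathcal L_k$ satisfy $\dTV(\Gamma(A,\lambda),\gamma_k)\geq\eps$. For $a\in(\|A\|,1)$ put $\nu=\Gamma(A/a,\lambda)$, so that $\Gamma(A,\lambda)=\Gamma(a\,\id,\nu)$. The map $\Gamma(a\,\id,\cdot)$ fixes $\gamma_k$ and is given by a Markov kernel with a strictly positive density. It therefore strictly decreases every nonzero total variation distance, and $\dTV(\nu,\gamma_k)>\eps$.

Next we realize $\lambda$ as a limit of marginals of convex bodies, by a standard construction. Let $f$ be the upper semicontinuous log-concave density of $\lambda$ and let $m=n-k$. For large $n$, the set
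\[
\big\{(z,y)\in\R^k\times\R^m:\ |y|\leq1+\tfrac1m\log f(z)\big\}
\]
is a convex body. Under its uniform distribution, $z$ has density proportional to $(1+\frac1m\log f)_+^m$. This function is at most $f$ and tends to $f$ pointwise. So the law, mean and covariance of $z$ converge to those of $\lambda$. By rotational symmetry in $y$, the body becomes centered and isotropic after a dilation of $y$ and an affine map of $z$ that tends to the identity.

For these bodies, $\lambda$ belongs to every subsequential limit $\K$ of $\K_n$, so $\rate_\K(\nu)\leq J(A/a)$. We apply the lower bound in (i) to the open set $\{\dTV(\cdot,\gamma_k)>\eps\}$ along subsequences. It shows that the lower limit in (ii) is at least $-J(A/a)$. Letting $a\uparrow1$ and optimizing over $A$ and $\lambda$ proves (ii).

\subsection{Step 3 -- Asymptotics of the exponent}
Let $k=1$, $Z\sim\lambda\in\mathcal L_1$ and $|a|\leq\frac12$. Let $\phi_a$ be the centered Gaussian density with variance $1-a^2$. The densities of $\Gamma(a,\lambda)$ and $\gamma_1$ are $\E\phi_a(\cdot-aZ)$ and $\E\phi_a(\cdot-aN)$. The first two moments of $Z$ and $N$ agree. By Taylor's formula with integral remainder, the difference of the densities is $-\frac{a^3}6\E[Z^3]\,\phi_a'''$ plus a function of $L^1$-norm at most
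\[
\frac{a^4}{24}(\E Z^4+3)\,\|\phi_a^{(4)}\|_{L^1}=O(a^4),
\]
uniformly in $\lambda$. The function $\phi_0''(x)=(x^2-1)\phi_0(x)$ has its extrema at $0$ and $\pm\sqrt3$, which gives $\|\phi_0'''\|_{L^1}=2(1+4e^{-3/2})/\sqrt{2\pi}$. Bubeck and Eldan \cite{BE} proved that $|\E Z^3|\leq2$ on $\mathcal L_1$, and the centered exponential law attains this bound. Hence
\[
\max_{\lambda\in\mathcal L_1}\dTV(\Gamma(a,\lambda),\gamma_1)=\frac{1+4e^{-3/2}}{3\sqrt{2\pi}}\,|a|^3+O(a^4).
\]
Since $J(a)$ increases with $|a|$ and $J(a)\sim a^2/2$ as $a\to0$, part (iii) follows.

\section{Proof of Theorem \ref{thm:D} -- the LDP for product measures}\label{sec:D}

In Steps 1--3 the dimension $k$ is finite. We write $Y=(Y_1,\ldots,Y_n)$.

\subsection{Step 1 -- The limit set of marginals}
The following form of Lindeberg's theorem replaces the continuity argument of \cite[Section 6.5]{KP}.

\begin{lemma}\label{lem:lind}
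Let $A_n$ be $k\times\infty$ matrices with $\|A_n\|\leq1$ that converge entrywise to $A$, and suppose that $\sup_n|C_j(A_n)|\to0$ as $j\to\infty$. Then $\nu_{A_n}\to\nu_A$.
\end{lemma}

\begin{proof}
The function $h(u)=e^{u^2/2}\E e^{\ii uY_1}$ is continuous, and $h(u)=1+o(u^2)$ as $u\to0$. We have
\[
\widehat{\nu_{A_n}}(t)=e^{-|t|^2/2}\prod_{j=1}^\infty h(\langle t,C_j(A_n)\rangle),
\]
and likewise for $A$. Since $\sum_j\langle t,C_j(A_n)\rangle^2\leq|t|^2$, the sums $\sum_{j>m}|h(\langle t,C_j(A_n)\rangle)-1|$ tend to $0$ as $m\to\infty$, uniformly in $n$. So we may pass to the limit factor by factor.
\end{proof}

Let $\mathcal A_k$ be the set of $k\times\infty$ matrices with $\|A\|\leq1$ whose column norms are non-increasing. It is compact under entrywise convergence, and its elements satisfy $|C_j(A)|^2\leq k/j$. Both $\nu_A$ and $J(A)$ depend only on the multiset of nonzero columns of $A$. By Lemma \ref{lem:lind}, $A\mapsto\nu_A$ is therefore a continuous map of $\mathcal A_k$ onto $\K_Y$, and $\K_Y$ is compact.

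In case (a) we have $\K_n\subset\K_{n+1}\subset\K_Y$. Given $A\in\mathcal A_k$, let $A_m$ consist of its first $m$ columns. Append $m$ copies of the block $m^{-1/2}(\id-A_mA_m^*)^{1/2}$ to obtain $V_m\in\V_{k,(k+1)m}$. Then $V_m\to A$ entrywise and $|C_j(V_m)|^2\leq(k+1)/j$, so $\mu_{V_m}\to\nu_A$ by Lemma \ref{lem:lind}. The increasing sets $\K_n$ thus have dense union in $\K_Y$, and $\K_n\to\K_Y$.

\subsection{Step 2 -- The LDP in case (a)}
Condition \eqref{eq:TS} is well known in this case \cite{Ya}, and we recall the argument. Given $\eta>0$, truncate and recenter to obtain bounded centered i.i.d.\ variables $Y_j'$ with $\E(Y_j')^2\leq1$ and $\E(Y_j-Y_j')^2\leq\eta^2$. For every projection $P$,
\begin{equation}\label{eq:pert}
\E\big||PY|^2-|PY'|^2\big|\leq\E\big[|Y-Y'|\,(|Y|+|Y'|)\big]\leq2\eta n,
\end{equation}
while $\Var|PY'|^2\leq C_\eta\|P\|_\HS^2\leq C_\eta n$. Thus $\delta_n\leq4\eta+\sqrt{C_\eta/n}$, and \eqref{eq:TS} holds.

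Theorem \ref{thm:A} gives the LDP with rate function $\rate_{\K_Y}$. If $B$ is a $k\times k$ matrix and $W$ is a $k\times\infty$ matrix, both of norm at most $1$, then $\Gamma(B,\nu_W)=\nu_{BW}$ and $J(BW)\leq J(B)$. Conversely, the polar decomposition writes each $A$ as $BW$ with $J(B)=J(A)$. Hence $\rate_{\K_Y}(\nu)=\min\{J(A):\nu=\nu_A\}$.

\subsection{Step 3 -- A coupling for case (b)}
Here $Y_1$ is symmetric. Let $\bar X$ and $\bar Y$ list the absolute values of the coordinates of $X=X^{(n)}$ and $Y$ in increasing order. Let $S$ be an independent uniform signed permutation matrix. Then $(S\bar X,S\bar Y)$ is a coupling of $X$ and $Y$, and
\begin{equation}\label{eq:coupl}
\E\langle\theta,S\bar X-S\bar Y\rangle^2=\eta_n^2|\theta|^2\quad\text{for all }\theta,\qquad\text{where }\eta_n^2:=\tfrac1n\E|\bar X-\bar Y|^2.
\end{equation}
By exchangeability and the convergence of pairs, the mean of $\frac1n\sum_jf(|X_j|)$ tends to $\E f(|Y_1|)$ and its variance tends to $0$, for every bounded continuous $f$. So the empirical distribution of the $|X_j|$ converges in probability to $\Law(|Y_1|)$. Its quantile function $q_n$ therefore converges in measure on $\Omega\times(0,1)$ to the quantile function $q$ of $|Y_1|$. All these functions have $L^2$-norm $1$, so $q_n\to q$ in $L^2$. The same holds for the empirical quantile function $\tilde q_n$ of the $|Y_j|$. Hence $\eta_n=\|q_n-\tilde q_n\|_{L^2}\to0$.

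The estimate \eqref{eq:pert}, applied to this coupling, transfers \eqref{eq:TS} from $Y$ to $X$. By \eqref{eq:coupl}, $d(\Law(VX),\Law(VY))\leq\eta_n$ for all $V\in\V_{k,n}$. So $\K_n\to\K_Y$ also in case (b), and Theorem \ref{thm:A} gives the same LDP.

\subsection{Step 4 -- Growing dimension}
For $k=\infty$, the Dawson--G\"artner theorem gives an LDP with good rate function $\sup_\ell\rate_\ell(\pi_\ell\nu)$, where $\rate_\ell$ is the rate function just obtained in dimension $\ell$. If $\nu=\nu_A$, this supremum is at most $J(A)$ by \eqref{eq:J}.

Suppose that the supremum equals $r<\infty$. Choose $A_\ell\in\mathcal A_\ell$ with $\pi_\ell\nu=\nu_{A_\ell}$ and $J(A_\ell)\leq r$. Then $|C_j(A_\ell)|^2\leq2r/j$ by \eqref{eq:J}. Along a subsequence, $A_\ell$ converges entrywise to some $A$ with $J(A)\leq r$. Lemma \ref{lem:lind}, applied to the first $i$ rows, gives $\pi_i\nu=\pi_i\nu_A$ for every $i$. Hence $\nu=\nu_A$, and Theorem \ref{thm:D} is proved.

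\begin{rmk}\label{rem:min}
An example of Linnik's type (see \cite[Chapter 2]{KLR}) shows that the minimum is needed. We claim that $\exp(-t^2/2-|bt|^5)$ is a characteristic function for small $b>0$. The inverse Fourier transform $g$ of $e^{-|t|^5}$ is even and continuous. Integration by parts gives $g(y)\sim120/(\pi y^6)$ as $|y|\to\infty$, and $\int g=1$. The inverse transform of our function is $\phi_0(x)$ times
\[
\int_\R\cosh(uy)\,e^{-b^2y^2/2}g(y)\,\mathrm dy,\qquad u=bx.
\]
Fix $L$ such that $g>0$ outside $[-L,L]$ and $\int_{-L}^Lg>0$. By continuity there is $u_0>0$ such that the integral is positive for $|u|\leq u_0$ and small $b$. For $|u|\geq u_0$, large $M$ and $b\leq1/(M+1)$, the interval $[M,M+1]$ contributes at least $cM^{-6}e^{|u|M}$ with an absolute constant $c>0$. This exceeds $e^{|u|L}\|g\|_{L^1}$ for all such $u$ once $M$ is large enough, which proves the claim.

The resulting law is symmetric and non-Gaussian, with variance $1$ and a finite fourth moment. For $k=1$ and a row $A=(a_j)$ we get $\widehat{\nu_A}(t)=\exp(-t^2/2-|bt|^5\sum_j|a_j|^5)$. Hence $\rate(\nu_A)=-\frac12\log(1-\|A\|_{\ell_5}^2)$, which is smaller than $J(A)$ as soon as $A$ has two nonzero entries.
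\end{rmk}

\section{Proof of Theorem \ref{thm:E} -- the space of deviations}\label{sec:E}

We use two results on a compact metric space $M$; ANR stands for absolute neighborhood retract.
\begin{itemize}
\item (Hanner \cite[Theorem 7.2]{Ha}.) Suppose that for every $\eps>0$ the identity of $M$ is homotopic, with tracks of diameter less than $\eps$, to a map that factors through an ANR. Then $M$ is an ANR.
\item (Toru\'nczyk \cite{To}.) Suppose that $M$ is a contractible ANR and that, for every $m$, any two continuous maps $[0,1]^m\to M$ can be uniformly approximated by continuous maps with disjoint images. Then $M$ is homeomorphic to $[0,1]^\N$.
\end{itemize}
We also use the uniqueness theorem of \cite[Section 6.4]{KP}. Under our assumptions, it says that $\nu_A=\nu_{A'}$ if and only if the nonzero columns of $A$ and $A'$ agree up to order and signs.

\subsection{Step 1 -- Approximation by polyhedra}
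For $A\in\mathcal A_k$ and $s\in[0,1]$, let $A(s)$ be obtained by replacing each nonzero column $C$ with $(1-s/|C|)_+C$. This defines a continuous map $\mathcal A_k\times[0,1]\to\mathcal A_k$. By uniqueness, $H_s(\nu_A):=\nu_{A(s)}$ is well defined. The map $(A,s)\mapsto(\nu_A,s)$ is a continuous surjection between compact metric spaces, hence a quotient map, so $H$ is continuous on $\K_Y\times[0,1]$. As $H_0$ is the identity and $H_1\equiv\gamma_k$, the space $\K_Y$ is contractible.

For $s>0$ and an integer $m\geq k/s^2$, the image of $H_s$ lies in the set $\K_Y^m$ of those $\nu_A$ for which $A$ has at most $m$ nonzero columns. By uniqueness and compactness, $\K_Y^m$ is homeomorphic to the quotient of $\{A\in\R^{k\times m}:\|A\|\leq1\}$ by the finite group of signed permutations of columns. Finitely many invariant polynomials separate the orbits, and they map this quotient homeomorphically onto a compact semialgebraic set. Such a set can be triangulated \cite[Theorem 9.2.1]{BCR}, so it is an ANR. Since $H$ is uniformly continuous, Hanner's theorem shows that $\K_Y$ is an ANR.

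\subsection{Step 2 -- Disjoint approximations}
Fix $D\in\mathcal A_k$ with infinitely many nonzero columns. For $\nu\in\K_Y$ and $s\in[0,1]$ put
\[
T_s(\nu):=\Law\big(\sqrt{1-s^2}\,Z+sZ'\big),
\]
where $Z\sim\nu$ and $Z'\sim\nu_D$ are independent. Then $T_s(\nu_A)=\nu_B$, where the columns of $B$ are those of $\sqrt{1-s^2}\,A$ together with those of $sD$. Here $BB^*=(1-s^2)AA^*+s^2DD^*\leq\id$. Thus $T$ is a continuous map $\K_Y\times[0,1]\to\K_Y$, and $T_0$ is the identity.

As $s\downarrow0$, both $H_s$ and $T_s$ tend uniformly to the identity. For $s>0$, measures in the image of $H_s$ have finitely many nonzero columns and those in the image of $T_s$ have infinitely many. By uniqueness, the two images are disjoint. Composing two given maps $[0,1]^m\to\K_Y$ with $H_s$ and $T_s$, respectively, verifies Toru\'nczyk's condition. This proves Theorem \ref{thm:E}.

\end{document}
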